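\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Rco}{R_{\mathrm{CO}}}
\newcommand{\Esp}{E_{\mathtt{sp}}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{result}{Result}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{protocol}{Protocol}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{The Reliability Function and the Zero-Error Rate\\ of Interactive Data Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Several parties hold correlated data, and each of them wants all of it. How much must they broadcast if errors have to be exponentially rare, or are forbidden altogether? We answer this question for any number of parties. If the data is promised to lie in an arbitrary finite set, the optimal length of an error-free protocol equals the largest Csisz\'ar--Narayan omniscience rate of a distribution on that set, up to an additive term logarithmic in that rate. This term does not depend on the alphabets, and the number of messages depends only on the number of parties. For IID observations it follows that the sphere-packing exponent is the exact reliability function at every rate, and that the zero-error rate has a single-letter formula. For two parties, the latter is twice the logarithm of the spectral norm of the support matrix. We also obtain the optimal rate for general multiparty sources, and show that boundedly many messages attain the optimal second-order term. The protocol postpones all decoding to its last step, and is steered by distributions under which no remaining input is atypical.
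\end{abstract}

\section{Introduction}
Each of $m$ parties observes one coordinate of a random tuple $X=(X_1,\ldots,X_m)$, and they broadcast bits until all of them know $X$. What is the best tradeoff between the number of bits and the probability of error? The two-party problem goes back to El Gamal and Orlitsky \cite{EO84}, who allowed no error. For $n$ {\it independent and identically distributed} (IID) observations and vanishing error, Csisz\'ar and Narayan \cite{CN04} found the optimal rate $\Rco$, the rate of {\it communication for omniscience}. For two parties, Tyagi, Viswanath, and Watanabe \cite{TVW} proved single-shot bounds that determine the second-order term and the optimal rate for general sources. They also bounded the best exponent of the error probability at rate $R$ from below by
\[
E_{\mathtt r}(R)=\min_Q\big[D(Q\|P)+(R-\Rco(Q))_+\big]
\]
and from above by the {\it sphere-packing exponent}
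\begin{equation}\label{e:sp}
\Esp(R)=\inf\{D(Q\|P): \Rco(Q)>R\},
\end{equation}
where $P$ is the source distribution and $(a)_+=\max\{a,0\}$. These bounds meet near the optimal rate, but not in general. They further asked whether the $O(n^{1/4})$ rounds of their protocol are needed.

The gap between the two exponents comes from binning errors. A party that has found a candidate matching the hash bits received so far cannot be sure that it is the right one, and reducing the risk to $2^{-t}$ by further hashing costs $t$ bits. We show that this cost can be removed entirely. Our main theorem determines, up to a logarithmic additive term, the number of bits needed to exchange {\it every} tuple of a given set. An optimal protocol for any probability of error then amounts to a choice of the set. In particular, \eqref{e:sp} is the exact exponent for every source, every rate, and every number of parties.

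\paragraph*{Related work}
Without interaction, the corresponding questions are well known to be hard. Error exponents for Slepian--Wolf coding are tied to the reliability function of channel coding (see \cite{CHJL}), and the zero-error rate is an asymptotic chromatic number \cite{Wit76}. For one-sided transfer with interaction, studied by Orlitsky \cite{Orl90,Orl93}, the amortized zero-error cost was shown by Naor, Orlitsky, and Shor \cite{NOS93} to be the logarithm of the receiver's largest ambiguity. We take from these works the idea of hashing down to a short list and resolving the list afterwards. However, solving the one-sided problems separately is suboptimal already for two parties (Example~\ref{ex:z}). For many parties, zero-error rates are known for special models, such as pairwise independent networks \cite{NN10}.

The closest multiparty protocol is the recursive data exchange protocol of Tyagi and Watanabe \cite{TW17a}. It is universally rate-optimal, and a variant attains the optimal second-order term \cite{TW17b}. We borrow its rule that the numbers of bits sent by two parties should differ as their entropies do. That protocol advances by letting subsets of parties decode and acknowledge, and so it is exposed to binning errors. The partition formula for $\Rco$ was proved by Chan and Zheng \cite{CZ10}. Our analysis uses the Dilworth truncation underlying that formula, and the structure of our protocol resembles the iterative algorithms that compute $\Rco$ when all entropies are known \cite{Ding18}. Finally, Lemma~\ref{l:neutral} is a finite version of Levin's neutral measure \cite{Lev76,Gacs05}. To our knowledge, neither the reliability function at all rates nor the zero-error rate of data exchange had been determined for general finite sources, even for $m=2$.

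\paragraph*{Organization}
Section~\ref{s:problem} sets up the problem and Section~\ref{s:summary} states the results. The protocol is in Section~\ref{s:protocol} and the converse in Section~\ref{s:converse}. Section~\ref{s:exponent} derives the reliability function and the zero-error rate, and Section~\ref{s:general} treats general sources and second-order asymptotics. Section~\ref{s:discussion} discusses the limits of these results.

\section{Problem formulation}\label{s:problem}
Let $\cM=\{1,\ldots,m\}$, $m\ge2$. Party $i$ observes $X_i$ in a finite set $\cX_i$, and $X$ has distribution $P$ on $\cX=\prod_i\cX_i$. For $A\subseteq\cM$ we write $x_A=(x_i:i\in A)$, and $\cS_A$ for the projection of a set $\cS\subseteq\cX$. Marginal and conditional probabilities under a distribution $\mu$ are written $\mu(x_A)$ and $\mu(x_B|x_A)$. We abbreviate $\{i\}$ to $i$ and $A\cup\{i\}$ to $A+i$. Logarithms are to base $2$.

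We use tree-protocols, as in \cite{TVW,TW17a}. Each internal vertex of a binary tree belongs to one party, which broadcasts a bit computed from its observation and from private and public coins. This bit selects the next vertex. At a leaf, every party forms an estimate of $X$. The {\it length} $|\pi|$ of a protocol $\pi$ is the depth of its tree. A {\it message} is a run of consecutive bits sent by one party.

\begin{definition}
For $0\le\ep<1$, let $L_\ep(P)$ be the least length of a protocol in which all $m$ estimates equal $X$ with probability at least $1-\ep$. For a nonempty $\cS\subseteq\cX$, let $L(\cS)$ be the least length of a deterministic protocol in which all estimates are correct for every $x\in\cS$.
\end{definition}
Fixing the best value of the coins shows that
\begin{equation}\label{e:derandom}
L_\ep(P)=\min\{L(\cS):P(\cS)\ge1-\ep\}.
\end{equation}

\begin{definition}
The {\it reliability function} $E(R)$ is the supremum of $\liminf_n-\frac1n\log\ep_n$ over sequences of protocols $\pi_n$ with $\limsup_n|\pi_n|/n\le R$, where $\ep_n$ is the error probability of $\pi_n$ under $P^n$.
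\end{definition}

\section{Summary of results}\label{s:summary}
Let $\Sigma$ be the set of partitions of $\cM$ into at least two blocks; note that $|\Sigma|<m^m$. For a distribution $Q$ on $\cX$, put
\[
H_\sigma(Q)=\frac1{|\sigma|-1}\sum_{C\in\sigma}H_Q(X|X_C),\qquad
\Rco(Q)=\max_{\sigma\in\Sigma}H_\sigma(Q).
\]
This is the partition form of the omniscience rate \cite{CN04,CZ10}, and we take it as the definition. Its pointwise counterpart is the {\it omniscience density}
\[
r_Q(x)=\max_{\sigma\in\Sigma}r_{Q,\sigma}(x),\qquad
r_{Q,\sigma}(x)=\frac1{|\sigma|-1}\sum_{C\in\sigma}\log\frac1{Q(x|x_C)}.
\]
The central quantities of this paper are
\[
\rho(\cS)=\max_{Q:\,Q(\cS)=1}\Rco(Q),\qquad
\rho_\ep(P)=\min_{\cS:\,P(\cS)\ge1-\ep}\rho(\cS).
\]

{\bf A single-shot characterization.} The following is our main result.
\begin{result}[{\bf Data exchange without error}]\label{r:main}
There is an absolute constant $c$ such that, for every $m$ and every nonempty $\cS\subseteq\cX$,
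\[
\rho(\cS)\le L(\cS)\le\rho(\cS)+c\,m^5\log(m+\rho(\cS)).
\]
The upper bound is attained with at most $(m+1)^3$ messages. By \eqref{e:derandom}, the same bounds relate $L_\ep(P)$ to $\rho_\ep(P)$ for every $0\le\ep<1$.
\end{result}
The same $\ep$ appears in both bounds, and the remainder has no $\log(1/\ep)$ term. The result therefore stays sharp when $\ep$ is exponentially small or zero.

The difficulty is to decide who should speak. For two parties with IID data there is a shortcut. Since $H(X_1|X_2)-H(X_2|X_1)=H(X_1)-H(X_2)$, the marginal types already tell the parties how to divide a given total budget. This fails for three parties. Suppose that they hold $n$-bit strings, two of which are equal, but it is not known which two. Then $2n+O(1)$ bits suffice, yet each party must send $n$ bits on some input, and a party's own string says nothing about its share. In general the shares depend on the joint behavior of all subsets of parties, and we must find them without ever trusting a tentative decoding.

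Our protocol maintains the set of inputs consistent with the transcript, a distribution $\mu$ on this set, and a budget $\ell$ that bounds $r_\mu$ everywhere on it. A fixed point argument chooses $\mu$ so that the entropy inequalities we need hold approximately at {\it every} point. The parties compare the values $-\log\mu(x_i)$, and one of them sends as many hash bits as its excess over the smallest value. We show that these bits can be deducted from the budget on every input, and that $m+1$ passes through the parties essentially exhaust the budget. Each party is then left with a short list.

{\bf Asymptotic consequences.} Here $m$ is fixed and $n\to\infty$.
\begin{result}[{\bf Reliability function}]
For every $P$ and every $R\ge0$, we have $E(R)=\Esp(R)$. For each $R$, one sequence of protocols attains this exponent for all $P$ simultaneously.
\end{result}
\begin{result}[{\bf Zero-error rate}]
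For every $P$,
\[
L_0(P^n)=n\max_{Q\ll P}\Rco(Q)+O(\log n).
\]
For $m=2$ the maximum equals $2\log\|M\|$, where $M$ is the $0$--$1$ matrix of the support of $P$ and $\|M\|$ is its largest singular value.
\end{result}
\begin{result}[{\bf General sources and bounded interaction}]
For any sequence of sources $P_n$, the optimal rate with vanishing error is the limit superior in probability of $r_{P_n}/n$. This rate, and the optimal second-order term for IID sources, are attained with at most $(m+1)^3$ messages.
\end{result}

\section{A single-shot protocol without error}\label{s:protocol}
In this section we prove the upper bound in Result~\ref{r:main}.

\begin{theorem}[{\bf Error-free data exchange}]\label{t:ach}
For every nonempty $\cS\subseteq\cX$ there is a deterministic protocol that is correct on all of $\cS$, uses at most $(m+1)^3$ messages, and has length at most $\rho(\cS)+c\,m^5\log(m+\rho(\cS))$.
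\end{theorem}

Write $\rho=\rho(\cS)$ and $N=m^m+3\cdot4^m$. Let $\Delta$ be the least positive integer with $2^\Delta\ge4N(\rho+10m^2\Delta)$, and put
\[
\bar\ell=\rho+10m^2\Delta,\qquad\Lambda=4\bar\ell.
\]
Then $\log(N\Lambda)\le\Delta$ and $\Delta=O(m\log(m+\rho))$. All implied constants in this section are absolute.

\subsection{Distributions with no atypical points}
Let $\cG\subseteq\cX$ be nonempty. A {\it test} on $\cG$ consists of sets $A\subseteq B\subseteq\cM$ and a function $q_\nu:\cG_B\to[0,\infty)$, which may depend continuously on a strictly positive distribution $\nu$ on $\cG$. We require that, for every $\nu$ and every $x_A\in\cG_A$, the sum of $q_\nu(x_B)$ over the $x_B\in\cG_B$ extending $x_A$ is at most $1$.

\begin{lemma}[{\bf Neutral distribution}, cf.\ \cite{Lev76,Gacs05}]\label{l:neutral}
Given fewer than $N$ tests on $\cG$, there is a strictly positive distribution $\nu$ on $\cG$ such that $\nu(x_B|x_A)\ge q_\nu(x_B)/N$ for each test and every $x\in\cG$.
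\end{lemma}
\begin{proof}
For each test, the vector $x\mapsto\nu(x_A)\,q_\nu(x_B)\,\nu(x|x_B)$ on $\cG$ has total mass at most $1$. Add these vectors, divide by $N$, and add the multiple of the uniform distribution that brings the mass to $1$. This multiple is at least $1/N$. We obtain a continuous map from the compact convex set of distributions with all probabilities at least $1/(N|\cG|)$ into itself. By Brouwer's theorem it has a fixed point $\nu$. For each test, $\nu(x)\ge\nu(x_A)q_\nu(x_B)\nu(x|x_B)/N$, which is the claim.
\end{proof}

Given a strictly positive distribution $\mu$ on $\cG$ and a point $x\in\cG$, write
\[
h(A)=-\log\mu(x_A),\qquad h(B|A)=h(A\cup B)-h(A).
\]
The dependence on $x$ is suppressed. Clearly $h$ is nondecreasing.

\begin{definition}
A {\it state} is a triple $(\cG,\mu,\ell)$ such that, at every $x\in\cG$, we have $r_\mu(x)\le\ell$ and
\begin{equation}\label{e:submod}
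h(A\cup B)+h(A\cap B)\le h(A)+h(B)+\Delta\qquad\text{for all }A,B\subseteq\cM.
\end{equation}
We call $\ell$ the {\it budget}.
\end{definition}
Inequality \eqref{e:submod} is enforced by the test for the pair $A\subseteq A\cup B$ with $q_\nu(x_{A\cup B})=\nu(x_B|x_{A\cap B})$. We call these $4^m$ tests the {\it submodularity tests}. The next lemma supplies tests that control $r_\mu$.

\begin{lemma}\label{l:dual}
For every nonempty $\cS\subseteq\cX$, every distribution $\nu$ on $\cX$, and every $\sigma\in\Sigma$ with $k$ blocks,
\[
\sum_{x\in\cS}\prod_{C\in\sigma}\nu(x_C)^{1/k}\le2^{\rho(\cS)(k-1)/k}.
\]
\end{lemma}
\begin{proof}
Let $Z$ be the sum, which we may assume positive, and let $Q$ be the distribution on $\cS$ proportional to the summands. Since cross entropy is at least entropy,
\[
\log Z=H_Q(X)+\frac1k\sum_{C\in\sigma}\mathbb E_Q\log\nu(X_C)
\le H_Q(X)-\frac1k\sum_{C\in\sigma}H_Q(X_C)=\frac{k-1}kH_\sigma(Q).\qedhere
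\]
\end{proof}

\begin{lemma}[{\bf Initial state}]\label{l:init}
There is a state of the form $(\cS,\mu,\rho+2\Delta)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:dual}, each $\sigma\in\Sigma$ with $k$ blocks gives a test with $A=\emptyset$, $B=\cM$, and
$q_\nu(x)=2^{-\rho(k-1)/k}\prod_{C\in\sigma}\nu(x_C)^{1/k}$. Apply Lemma~\ref{l:neutral} to these tests and the submodularity tests. At every $x\in\cS$, the resulting distribution satisfies \eqref{e:submod} and
$\sum_{C\in\sigma}h(\cM|C)\le(k-1)\rho+k\log N\le(k-1)(\rho+2\Delta)$.
\end{proof}

For a state and a point $x\in\cG$, define the {\it slack} $g$ and its Dilworth truncation $F$ by
\[
g(A)=\ell-h(\cM|A),\qquad F(U)=\min_\sigma\sum_{C\in\sigma}g(C).
\]
The minimum is over all partitions of $U\subseteq\cM$, including the one with a single block, and $F(\emptyset)=0$. Since $g$ and $h$ differ by a constant, $g$ is nondecreasing and satisfies \eqref{e:submod}. The condition $r_\mu(x)\le\ell$ says exactly that $\sum_{C\in\sigma}g(C)\ge\ell$ for all $\sigma\in\Sigma$. As $g(\cM)=\ell$, it follows that
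\begin{equation}\label{e:FM}
F(\cM)=\ell.
\end{equation}
The partition $\{\{j\},\cM\setminus\{j\}\}$ gives $h(\cM|j)\le\ell$, that is, $\mu(x|x_j)\ge2^{-\ell}$. Therefore
\begin{equation}\label{e:degree}
0\le g(j)\le\ell,\quad\text{and each symbol $x_j$ occurs in at most $2^\ell$ tuples of $\cG$.}
\end{equation}
The {\it margin} of the state is the nonnegative integer $\lfloor\min_{x\in\cG}\min_jg(j)\rfloor$.

\subsection{Hashing with no bad bins}
\begin{lemma}\label{l:hash}
Let $(\cG,\mu,\ell)$ be a state with $\ell\le\bar\ell$, let $i\in\cM$, and let $b$ be an integer with $0\le b\le\ell+1$. There is a map $f:\cX_i\to\{0,1\}^b$ such that, for every nonempty $A\subseteq\cM\setminus\{i\}$, every $x_A\in\cG_A$, and every $z\in\{0,1\}^b$,
\begin{equation}\label{e:bin}
\sum_{x_i:\,f(x_i)=z}\min\{1,2^b\mu(x_i|x_A)\}\le\Lambda.
\end{equation}
\end{lemma}
\begin{proof}
Choose the values of $f$ independently and uniformly. Fix $A$, $x_A$, and $z$. Let $Y$ be the sum in \eqref{e:bin} and let $w(x_i)\in[0,1]$ be its weights, so that $\sum_{x_i}w(x_i)\le2^b$. Since $2^w\le1+w$ on $[0,1]$,
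\[
\mathbb E\,2^Y\le\prod_{x_i}\big(1+2^{-b}w(x_i)\big)\le e.
\]
Thus, for fixed $(A,x_A)$, the event that \eqref{e:bin} fails for some $z$ has probability at most $p=e\,2^{\ell+1-\Lambda}$.

By \eqref{e:degree}, this event depends on at most $2^\ell$ values of $f$, and each value of $f$ is involved in at most $2^{m-1+\ell}$ such events. Hence each event shares variables with at most $d=2^{m-1+2\ell}$ events, itself included. By the Lov\'asz local lemma \cite{AS}, all the events can be avoided if $epd\le1$. This holds because $\Lambda=4\bar\ell\ge3\ell+m+3$.
\end{proof}

\begin{lemma}[{\bf Updating the distribution}]\label{l:update}
In the setting of Lemma~\ref{l:hash}, let $\cG'\subseteq\cG$ be a nonempty set on which $f(x_i)$ is constant. There is a strictly positive distribution $\mu'$ on $\cG'$ whose function $h'$ satisfies, at every $x\in\cG'$, inequality \eqref{e:submod} and
\begin{align}
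h'(B|A)&\le h(B|A)+\Delta&&\text{for all }A,B,\label{e:keep}\\
h'(B|A)&\le h(B|A)-\min\{b,h(i|A)\}+\Delta&&\text{if }A\ne\emptyset\text{ and }i\in B.\label{e:gain}
\end{align}
\end{lemma}
\begin{proof}
We may assume $A\subseteq B$. We may also assume $i\notin A$ in \eqref{e:gain}, which otherwise reduces to \eqref{e:keep}. Apply Lemma~\ref{l:neutral} on $\cG'$ to the submodularity tests, the tests $q(x_B)=\mu(x_B|x_A)$, and, for $A\neq\emptyset$ and $i\in B\setminus A$, the tests
\[
q(x_B)=\Lambda^{-1}\min\{1,2^b\mu(x_i|x_A)\}\,\mu(x_B|x_{A+i}).
\]
The last functions are tests by \eqref{e:bin}, and they satisfy
$-\log q(x_B)=\log\Lambda+h(B|A)-\min\{b,h(i|A)\}$.
There are fewer than $N$ tests in all, and $\log(N\Lambda)\le\Delta$.
\end{proof}

\subsection{The protocol}
All choices of hash functions and distributions are fixed in advance, so the current state is a function of the transcript and is known to every party.

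\begin{protocol}[{\bf A step by party $i$}]\label{p:step}
The input is a state $(\cG,\mu,\ell)$ with $\ell\le\bar\ell$, and an integer {\it advance} $\delta$ between $0$ and the margin of the state.
\begin{enumerate}
\item Every party $j$ computes $a_j=\lfloor-\log\mu(x_j)\rfloor$ and broadcasts $a_j$ modulo $2^\Delta$.
\item All parties compute $b=a_i-\min_ja_j+\delta$.
\item Party $i$ broadcasts the $b$ bits $f(x_i)$, with $f$ from Lemma~\ref{l:hash}.
\item Let $\cG'$ be the set of tuples in $\cG$ that would have produced these messages. The output is $(\cG',\mu',\ell')$, where $\mu'$ comes from Lemma~\ref{l:update} and $\ell'=\ell-b+6\Delta$.
\end{enumerate}
\end{protocol}

By \eqref{e:degree}, $|a_j-a_{j'}|\le\ell+1<2^{\Delta-1}$. The residues therefore determine the differences $a_j-a_{j'}$, and hence $b$. At every $x\in\cG'$,
\begin{equation}\label{e:b}
\big|g(i)-b-\lambda\big|\le1,\qquad\text{where }\lambda=\min_jg(j)-\delta\ge0.
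\end{equation}
In particular $0\le b\le g(i)+1\le\ell+1$, as Lemma~\ref{l:hash} requires. Lemma~\ref{l:step} below shows that the output is again a state.

A {\it sweep} consists of steps by parties $1,2,\ldots,m$, in this order. The advance in the first step equals the current margin. The advance in the other steps is $0$.

\begin{protocol}[{\bf Data exchange on $\cS$}]\label{p:main}
Start from the state in Lemma~\ref{l:init} and perform $m+1$ sweeps. Let $(\cG,\mu,\ell)$ be the resulting state. For each $i$, join two distinct symbols of $\cG_i$ if they are the $i$th entries of two tuples of $\cG$ that agree in some other coordinate. By \eqref{e:degree}, this graph has maximum degree at most $(m-1)4^\ell$, so it has a proper coloring with at most $m4^\ell$ colors. Every party broadcasts the color of its symbol. It then outputs the tuple of $\cG$ that matches its own symbol and all the colors.
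\end{protocol}

On inputs outside $\cS$, a party for which no message is defined sends zeros, and the protocol stops as soon as the transcript is inconsistent with every tuple of $\cS$. Thus the depth of the tree is attained on $\cS$.

There are $m(m+1)$ steps, and each raises the budget by at most $6\Delta$. All budgets are therefore at most
\begin{equation}\label{e:budget}
\rho+2\Delta+6m(m+1)\Delta\le\bar\ell,
\end{equation}
as Protocol~\ref{p:step} requires.

\subsection{Proof of Theorem~\ref{t:ach}}
The first lemma shows that no hash bit is wasted. Primes refer to the output of a step.

\begin{lemma}[{\bf One step}]\label{l:step}
The output of Protocol~\ref{p:step} is a state. Moreover, at every $x\in\cG'$,
\begin{align}
g'(A)&\ge\min\{g(A),\,g(A+i)-b\}+5\Delta&&\text{for }A\ne\emptyset,\label{e:g}\\
F'(U)&\ge F(U)-b&&\text{for all }U,\label{e:Fkeep}\\
F'(U)&\ge F(U\cup T)-g(T)&&\text{if }i\in T\text{ and }T\cap U=\emptyset.\label{e:Fdrop}
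\end{align}
\end{lemma}
\begin{proof}
Inequality \eqref{e:g} is \eqref{e:gain} with $B=\cM$, since $g(A)+h(i|A)=g(A+i)$.

Let $\sigma$ be a partition of $U$ into $k$ blocks, and let $J$ be the set of its blocks $C$ with $g(C+i)-b\le g(C)$. If $J$ is empty, then \eqref{e:g} gives
\begin{equation}\label{e:case1}
\sum_{C\in\sigma}g'(C)\ge\sum_{C\in\sigma}g(C)+5k\Delta.
\end{equation}
Otherwise let $V$ be the union of the blocks in $J$. Any two of the sets $C+i$, $C\in J$, intersect exactly in $\{i\}$. Applying \eqref{e:submod} $|J|-1$ times, and using $g(i)-b\ge-1\ge-\Delta$, we get
\begin{align*}
\sum_{C\in J}\big(g(C+i)-b\big)&\ge g(V+i)-b+(|J|-1)\big(g(i)-b-\Delta\big)\\
&\ge g(V+i)-b-2(k-1)\Delta.
\end{align*}
So in this case \eqref{e:g} gives
\begin{equation}\label{e:case2}
\sum_{C\in\sigma}g'(C)\ge g(V+i)-b+\sum_{C\in\sigma\setminus J}g(C)+(3k+2)\Delta.
\end{equation}

Now $g(V+i)\ge g(V)$, and $V$ together with the blocks outside $J$ partitions $U$. In both cases, therefore,
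\[
\sum_{C\in\sigma}g'(C)\ge F(U)-b+3k\Delta.
\]
This proves \eqref{e:Fkeep}. For $U=\cM$ and $k\ge2$, the right side is at least $\ell'$ by \eqref{e:FM}. Hence $r_{\mu'}(x)\le\ell'$, and the output is a state.

It remains to prove \eqref{e:Fdrop}. If $J$ is empty, then $\sigma\cup\{T\}$ partitions $U\cup T$, and the right side of \eqref{e:case1} is at least $F(U\cup T)-g(T)$. Otherwise, \eqref{e:submod} for $V+i$ and $T$ gives
\[
g(V+i)-b\ge g(V\cup T)-g(T)+g(i)-b-\Delta\ge g(V\cup T)-g(T)-2\Delta.
\]
Substitute this in \eqref{e:case2}, and note that $V\cup T$ together with the blocks outside $J$ partitions $U\cup T$.
\end{proof}

The second lemma shows that sweeps make progress. Roughly, either many parties pay for the advance, and the budget drops quickly, or the parties have merged into a few groups, and the new margin is a large fraction of the budget. The groups appear only in the analysis. The parties never need to identify them.

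\begin{lemma}[{\bf One sweep}]\label{l:sweep}
Suppose that a sweep starts with budget $\ell$ and margin $\delta$, and ends with budget $\tilde\ell$ and margin $\tilde\delta$. Then
\begin{align}
\tilde\ell-m\tilde\delta&\le5m^2\Delta,\label{e:sweep1}\\
\tilde\ell-(k-1)\tilde\delta&\le(\ell-k\delta)_++5m^2\Delta\qquad\text{for }1\le k\le m.\label{e:sweep2}
\end{align}
\end{lemma}
\begin{proof}
Fix a tuple $x$ in the final set that attains the minimum in the definition of $\tilde\delta$. It belongs to all the earlier sets, and we evaluate everything at $x$. Let $h_t,g_t,F_t$ refer to the state just before the step by party $t$, with $t=m+1$ for the final state. Let $b_t$ be the number of hash bits sent by party $t$, so that
\begin{equation}\label{e:account}
\tilde\ell=\ell-\sum_{t=1}^mb_t+6m\Delta.
\end{equation}

Put $\lambda_1=\min_jg_1(j)-\delta$, and $\lambda_t=\min_jg_t(j)$ for $t\ge2$. By \eqref{e:g} and \eqref{e:b}, for every $j$,
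\[
g_{t+1}(j)\ge\min\{g_t(j),\,g_t(t)-b_t\}+5\Delta\ge\lambda_t.
\]
Hence $\lambda_1\le\cdots\le\lambda_{m+1}\le\tilde\delta+1$, and \eqref{e:b} yields
\begin{equation}\label{e:level}
g_t(t)\le b_t+\tilde\delta+2,\qquad1\le t\le m.
\end{equation}

Define a forest on $\cM$ as follows. If there is a party $u<t$ with $h_u(u|t)\le b_u$, choose one such $u$ as the {\it parent} of $t$. Otherwise $t$ is a {\it root}. Party $1$ is a root. Let $\kappa$ be the number of roots, which is also the number of trees.

{\it Many roots spend the budget.} Let $t$ be a root. For each $u<t$,
\[
g_u(\{t,u\})-b_u=g_u(t)+h_u(u|t)-b_u>g_u(t),
\]
so $g_{u+1}(t)\ge g_u(t)$ by \eqref{e:g}. Thus $g_t(t)\ge g_1(t)\ge\delta$, and \eqref{e:level} gives $b_t\ge\delta-\tilde\delta-2$. Also, $b_1\ge\delta$ by the definition of the first step, and every $b_t$ is nonnegative. Using party $1$ and $k-1$ other roots in \eqref{e:account}, we find that
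\begin{equation}\label{e:many}
\tilde\ell\le\ell-k\delta+(k-1)\tilde\delta+8m\Delta\qquad\text{if }\kappa\ge k.
\end{equation}

{\it The last member of a tree almost knows the whole tree.} Let $u$ be the parent of $t$. By \eqref{e:gain}, $h_{u+1}(u|t)\le\Delta$, and then \eqref{e:keep} gives
\[
h_v(u|t)\le(v-u)\Delta\qquad\text{for }v>u.
\]
By the choice of $b_t$, we have $h_t(t|u)-h_t(u|t)=h_t(t)-h_t(u)\le b_t+1$. So \eqref{e:gain} gives $h_{t+1}(t|u)\le(t+1-u)\Delta+1$, and \eqref{e:keep} gives
\[
h_v(t|u)\le(v-u)\Delta+1\qquad\text{for }v>t.
\]
Together these show that $h_v(j'|j)\le m\Delta$ whenever $j$ and $j'$ are adjacent in the forest and $j'<v\le m$.

Let $T$ be the vertex set of a tree and let $v=\max T$. Build $T$ from $A=\{v\}$ by repeatedly adding a vertex $j'$ adjacent to some $j\in A$. Each added vertex is smaller than $v$, so \eqref{e:submod} gives
\[
h_v(A+j')\le h_v(A)+h_v(j'|j)+\Delta\le h_v(A)+(m+1)\Delta.
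\]
Combining this with \eqref{e:level},
\begin{equation}\label{e:tree}
g_v(T)=g_v(v)+h_v(T|v)\le b_v+\tilde\delta+2+(|T|-1)(m+1)\Delta.
\end{equation}

{\it Few roots force a large margin.} Let $U_t$ be the union of the trees whose largest vertex is at least $t$. Then $U_1=\cM$ and $U_{m+1}=\emptyset$. If $t$ is not the largest vertex of its tree, then $U_{t+1}=U_t$, and \eqref{e:Fkeep} gives $F_t(U_t)-F_{t+1}(U_{t+1})\le b_t$. If $t$ is the largest vertex of its tree $T$, then $U_t$ is the disjoint union of $U_{t+1}$ and $T$, and \eqref{e:Fdrop} bounds the same difference by $g_t(T)$. Summing over $t$, and using \eqref{e:FM}, \eqref{e:tree}, and $\sum_T(|T|-1)\le m-1$, we obtain
\[
\ell=F_1(\cM)\le\sum_{t=1}^mb_t+\kappa(\tilde\delta+2)+m^2\Delta.
\]
By \eqref{e:account}, and since $m\ge2$,
\begin{equation}\label{e:few}
\tilde\ell\le\kappa\tilde\delta+(m^2+8m)\Delta\le\kappa\tilde\delta+5m^2\Delta.
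\end{equation}
As $\kappa\le m$, this proves \eqref{e:sweep1}. For \eqref{e:sweep2}, use \eqref{e:many} if $\kappa\ge k$ and \eqref{e:few} if $\kappa\le k-1$.
\end{proof}

We can now finish the proof of Theorem~\ref{t:ach}. An input $x\in\cS$ stays in the current set throughout Protocol~\ref{p:main}. Two tuples of the final set that agree in one coordinate and in all colors are equal. Hence every party outputs $x$.

Let $\ell^{(s)}$ and $\delta^{(s)}$ be the budget and margin after $s$ sweeps. We have
\[
\ell^{(s)}-(m+1-s)\,\delta^{(s)}\le5sm^2\Delta,\qquad1\le s\le m+1.
\]
Indeed, the case $s=1$ is \eqref{e:sweep1}, and \eqref{e:sweep2} with $k=m+1-s$ leads from $s$ to $s+1$. So the final budget is at most $5(m+1)m^2\Delta$, and the colors take $O(m^4\Delta)$ bits.

The final budget is also nonnegative. By \eqref{e:account} and \eqref{e:budget}, the total number of hash bits is therefore at most $\bar\ell$. The residues take $m^2(m+1)\Delta$ bits. The length is thus at most $\rho+O(m^4\Delta)=\rho+O(m^5\log(m+\rho))$. Finally, each step has at most $m+1$ messages, so the protocol has at most $m(m+1)^2+m\le(m+1)^3$ messages. \qed

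\section{Converse bound}\label{s:converse}
The matching converse is the entropy argument of \cite{CN04}, applied to every distribution on $\cS$. We include it for completeness.

\begin{theorem}[{\bf Single-shot converse}]\label{t:conv}
For every nonempty $\cS\subseteq\cX$, we have $L(\cS)\ge\rho(\cS)$.
\end{theorem}
\begin{proof}
Consider a deterministic protocol of length $l$ that is correct on $\cS$. Let $X\sim Q$ with $Q(\cS)=1$, and let $\Pi$ be the transcript, padded with zeros to $l$ bits. For each nonempty $C$, the pair $(X_C,\Pi)$ determines $X$. So, for $\sigma\in\Sigma$,
\[
\sum_{C\in\sigma}H(X|X_C)\le\sum_{C\in\sigma}H(\Pi|X_C)=\sum_{t=1}^l\sum_{C\in\sigma}H(\Pi_t|\Pi^{t-1},X_C).
\]
Each value of $\Pi^{t-1}$ fixes the next speaker. Given this value, the term for the speaker's block vanishes and each other term is at most $1$. The sum is thus at most $(|\sigma|-1)l$.
\end{proof}

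This completes the proof of Result~\ref{r:main}. When $\ep$ is not too small, $\rho_\ep(P)$ can be read off the spectrum of $r_P$. Define
\[
\gamma_\ep(P)=\min\{\gamma:P(r_P(X)>\gamma)\le\ep\}.
\]
Earlier single-shot converses of this kind are in \cite{TVW,TW17b}.

\begin{proposition}\label{p:spectrum}
For $0\le\ep<1$ and $0<\eta<1-\ep$,
\[
\gamma_{\ep+\eta}(P)-2\log(m^m/\eta)\le\rho_\ep(P)\le\gamma_\ep(P).
\]
\end{proposition}
\begin{proof}
The set of $x\in\supp P$ with $r_P(x)\le\gamma_\ep(P)$ has probability at least $1-\ep$. Every $Q$ on this set satisfies $H_\sigma(Q)\le\mathbb E_Q\,r_{P,\sigma}(X)\le\gamma_\ep(P)$. This proves the upper bound.

For the lower bound, let $\cS$ attain $\rho_\ep(P)$, and put $\tau=2\log(m^m/\eta)$. For $|\sigma|=k$, the inequality $r_{P,\sigma}(x)>\rho(\cS)+\tau$ is equivalent to
\[
P(x)<2^{-(\rho(\cS)+\tau)(k-1)/k}\prod_{C\in\sigma}P(x_C)^{1/k}.
\]
By Lemma~\ref{l:dual}, the points of $\cS$ with this property have total probability at most $2^{-\tau/2}=\eta/m^m$. A union bound over $\sigma$ gives $P(r_P(X)>\rho(\cS)+\tau)\le\ep+\eta$.
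\end{proof}

\section{Reliability function and zero-error rate}\label{s:exponent}
We now consider IID observations. Put $\xi_n=|\cX|\log(n+1)$. We use the following standard facts about types \cite{CK11}. There are at most $2^{\xi_n}$ types of length $n$. The class of sequences of type $Q$ has between $2^{nH_Q(X)-\xi_n}$ and $2^{nH_Q(X)}$ members, and its $P^n$-probability is between $2^{-nD(Q\|P)-\xi_n}$ and $2^{-nD(Q\|P)}$. At most $2^{nH_Q(X|X_C)}$ of its members extend any given $x_C^n$.

\begin{theorem}[{\bf Sphere packing is tight}]\label{t:exp}
For every $R\ge0$ there are deterministic protocols, not depending on $P$, with length at most $nR+O(\log n)$, at most $(m+1)^3$ messages, and error probability at most $2^{-n\Esp(R)+\xi_n}$ under $P^n$. Conversely, the error probabilities $\ep_n$ of any protocols with $\limsup_n|\pi_n|/n\le R$ satisfy $\limsup_n-\frac1n\log\ep_n\le\Esp(R)$. In particular, $E(R)=\Esp(R)$.
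\end{theorem}
\begin{proof}
Let $\cS_n$ be the set of sequences whose type $Q$ satisfies $\Rco(Q)\le R$. It contains the constant sequences. Let $X^n$ have any distribution on $\cS_n$, and let $\hat Q$ be its type. Conditioning on $\hat Q$ gives
\[
H(X^n|X_C^n)\le\xi_n+n\,\mathbb E\big[H_{\hat Q}(X|X_C)\big].
\]
Summing over $C\in\sigma$ and dividing by $|\sigma|-1$ shows that $\rho(\cS_n)\le nR+2\xi_n$. Apply Theorem~\ref{t:ach} to $\cS_n$. The protocol can err only on types with $\Rco(Q)>R$, and these have total probability at most $2^{-n\Esp(R)+\xi_n}$.

For the converse, we may assume that the protocols are deterministic. Fix $Q\ll P$ with $\Rco(Q)>R$; if there is none, then $\Esp(R)=\infty$. Choose types $Q_n\ll P$ converging to $Q$. Suppose that $\pi_n$ is correct on at least half of the class of $Q_n$, and let $X^n$ be uniform on that part of the class. Then $H(X^n)\ge nH_{Q_n}(X)-\xi_n-1$ and $H(X_C^n)\le nH_{Q_n}(X_C)$. Theorem~\ref{t:conv} now gives
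\[
|\pi_n|\ge n\Rco(Q_n)-2\xi_n-2,
\]
which is false for large $n$. Hence $\ep_n\ge2^{-nD(Q_n\|P)-\xi_n-1}$ for all large $n$. Let $n\to\infty$ and take the infimum over $Q$.
\end{proof}

\begin{remark}
Suppose that the length must be at most $nR$ exactly, with $R>0$. Applying the theorem at slightly smaller rates attains the exponent $\min\{D(Q\|P):\Rco(Q)\ge R\}$. This equals $\Esp(R)$ unless $R$ is one of the finitely many numbers $\max_{Q\ll P}H_\sigma(Q)$, $\sigma\in\Sigma$. Indeed, $H_\sigma$ is concave, so at any other rate a $Q\ll P$ with $H_\sigma(Q)\ge R$ can be moved slightly towards the maximizer of $H_\sigma$ to make the inequality strict.
\end{remark}

\begin{theorem}[{\bf Zero-error rate}]\label{t:zero}
Let $\cS=\supp P$. Then $L_0(P^n)=n\rho(\cS)+O(\log n)$. If $m=2$ and $M$ is the $0$--$1$ matrix of $\cS$, then $\rho(\cS)=2\log\|M\|$.
\end{theorem}
\begin{proof}
For a distribution on $\cS^n$ with single-letter marginals $Q_1,\ldots,Q_n$, we have $H(X^n|X^n_C)\le\sum_tH_{Q_t}(X|X_C)$, with equality for product distributions. Hence $\rho(\cS^n)=n\rho(\cS)$. The first claim follows from Result~\ref{r:main}, since $L_0(P^n)=L(\cS^n)$.

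Let $m=2$. As $M$ is nonnegative, $\|M\|=u^{\mathsf T}Mv$ for some nonnegative unit vectors $u$ and $v$. Lemma~\ref{l:dual} with $\nu(x)=u(x_1)^2v(x_2)^2$ gives $\|M\|\le2^{\rho(\cS)/2}$. Conversely, for every $Q$ on $\cS$, Jensen's inequality gives
\[
\tfrac12\Rco(Q)=\mathbb E_Q\log\frac{\sqrt{Q(X_1)Q(X_2)}}{Q(X)}
\le\log\sum_{x\in\cS}\sqrt{Q(x_1)Q(x_2)}\le\log\|M\|.\qedhere
\]
\end{proof}

\begin{example}\label{ex:z}
Let $P$ be uniform on $\{(0,0),(1,0),(1,1)\}$, the source used in \cite{TVW} to compare exponents. Here $\Rco(P)=4/3$ and $\|M\|=(1+\sqrt5)/2$, so the zero-error rate is $2\log\frac{1+\sqrt5}2\approx1.388$. At $R=1.39$ the earlier bound is $E_{\mathtt r}(R)\le R-4/3<0.06$, whereas $E(R)=\infty$. Each party has an input compatible with all $2^n$ inputs of the other. So the two one-sided zero-error problems, even with interaction, have worst-case costs adding up to $2$ bits per symbol.
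\end{example}

\section{General sources and second-order asymptotics}\label{s:general}
Let $P_n$ be any sequence of $m$-party sources on finite alphabets, with no restriction on how the alphabets grow. Define
\[
R^*=\inf_{\ep_n\to0}\ \limsup_{n\to\infty}\frac1nL_{\ep_n}(P_n),\qquad
\bar r=\inf\big\{\alpha:P_n(r_{P_n}>n\alpha)\to0\big\}.
\]
The next theorem extends the two-party formula of \cite{TVW}.

\begin{theorem}[{\bf General sources}]
We have $R^*=\bar r$, also when protocols are restricted to $(m+1)^3$ messages.
\end{theorem}
\begin{proof}
If $\alpha>\bar r$, then $\ep_n=P_n(r_{P_n}>n\alpha)$ tends to $0$ and $\gamma_{\ep_n}(P_n)\le n\alpha$. Result~\ref{r:main} and Proposition~\ref{p:spectrum} give protocols of length at most $n\alpha+O(\log n)$. If $\alpha<\bar r$ and $\ep_n\to0$, then $\gamma_{\ep_n+1/n}(P_n)>n\alpha$ for infinitely many $n$. For these $n$, the same two results with $\eta=1/n$ give $L_{\ep_n}(P_n)\ge n\alpha-O(\log n)$.
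\end{proof}

For an IID source, let $\Sigma^*$ be the set of partitions attaining $\Rco(P)$. Let $(Z_\sigma:\sigma\in\Sigma^*)$ be a centered Gaussian vector with the same covariance as $(r_{P,\sigma}(X):\sigma\in\Sigma^*)$, and let $z_\ep$ be the least $z$ with $\mathbb P(\max_\sigma Z_\sigma>z)\le\ep$. The second-order term was determined in \cite{TVW} for two parties and in \cite{TW17b} for more. What we add is the bound on interaction, which answers the question on rounds in \cite{TVW}.

\begin{theorem}[{\bf Second order with bounded interaction}]
For $0<\ep<1$,
\[
L_\ep(P^n)=n\Rco(P)+\sqrt n\,z_\ep+o(\sqrt n),
\]
and protocols with at most $(m+1)^3$ messages attain error $\ep$ with length $L_\ep(P^n)+O(\log n)$.
\end{theorem}
\begin{proof}
The second claim is immediate from Result~\ref{r:main}. For the first, each $r_{P^n,\sigma}(X^n)$ is a sum of $n$ bounded IID terms with mean $H_\sigma(P)$. By the multivariate central limit theorem, $(r_{P^n}(X^n)-n\Rco(P))/\sqrt n$ converges in distribution to $\max_{\sigma\in\Sigma^*}Z_\sigma$. The support of this limit is an interval or a point, so $z_\ep$ is continuous in $\ep$. Hence $\gamma_{\ep_n}(P^n)=n\Rco(P)+\sqrt n\,z_\ep+o(\sqrt n)$ whenever $\ep_n\to\ep$. Apply Proposition~\ref{p:spectrum} with $\eta=1/n$, and then Result~\ref{r:main}.
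\end{proof}

\section{Discussion}\label{s:discussion}
Up to a logarithmic term, the only obstacle to exchanging every tuple of a set is the entropy bound for the worst distribution on that set. This is not a general feature of interactive source coding. It relies on the requirement that every party recover the data, and it fails in the model of \cite{CN04} where some parties only help.

\begin{example}
Party 1 observes $(u,v)\in\{1,\ldots,K\}^2$, $K\ge2$. Parties 2 and 3 observe $u'$ and $v'$ in $\{1,\ldots,K\}$, and $P$ is uniform on the tuples with $u'=u$ or $v'=v$. Only party 1 has to decode. For every $Q\ll P$, Slepian--Wolf coding attains vanishing error at rate $H_Q(X|X_1)\le\log(2K-1)$. The analogue of $\Esp$ is therefore infinite above $\log(2K-1)$.

Now consider the $K^{2n}$ inputs of length $n$ with $\mathbf u'=\mathbf u$ and $\mathbf v'=\mathbf v$. Suppose that two of them, with different $\mathbf u$ say, have the same transcript under a deterministic protocol. In the first, replace the sequence of party 2 by its sequence in the second. The new input is in the support and has the same transcript, so party 1 cannot distinguish it from the first. Zero error thus requires $2n\log K$ bits, and the true exponent is finite at every rate below $2\log K$.
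\end{example}

The reliability function with helpers remains open. Our results also concern worst-case length only, and do not determine the average length of zero-error protocols studied in \cite{EO84}. Finally, the protocol is an existence result, resting on a fixed point theorem and on random hashing. We do not know whether it can be made computationally efficient for IID sources, or what the least number of messages is as a function of $m$.

\end{document}
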